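\documentclass[]{spie}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Heisenberg scaling in tests of fundamental constants with an unentangled network of clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Searches for variations of the fine structure constant, $\alpha$, and the electron-to-proton mass ratio, $\mu$, compare clocks of different species. For remote single-ion clocks of unequal frequency, white frequency noise of the laser limits existing methods to an uncertainty that falls as $T^{-1/2}$ with the measurement time $T$. We show that one memory qubit per clock and fast local operations improve this to $T^{-1}$, up to the coherence time of the ions. The frequencies are arbitrary, and the nodes are never entangled. For two clocks the uncertainty is twice the Heisenberg bound, and one entangled state shared in advance attains that bound in any network. Beyond the lifetime of the ions, an oscillator memory measures $\alpha$ and $\mu$ together, each within a factor of two of the spontaneous-emission bound.
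\end{abstract}

\keywords{variations of fundamental constants, atomic and molecular clocks, networks of quantum sensors, correlation spectroscopy, laser noise, quantum memory}

\section{Introduction}
\label{sec:intro}

This work aims to remove laser noise from searches for variations of $\alpha$ and $\mu$ with networked clocks. The starting point is the QSNET proposal \cite{QSNET,QSNETlong}, which links clocks chosen for their sensitivity factors $K_\alpha$ and $K_\mu$. Among them are Yb$^+$, N$_2^+$ and highly charged Cf, all trapped-ion clocks at separate sites. Their excited states can live for many minutes or longer, but the probe time is set by the coherence of the laser. Sharing the laser does not solve the problem, because clocks of different frequency acquire different random phases from it.

We show that a single ion, coupled repeatedly to a memory qubit, can imitate a clock of any lower frequency. The imitation holds for each realization of the laser noise. All nodes can therefore be brought to a common frequency $\Omega$, and the noise cancels when their classical measurement records are correlated. Two clocks whose sensitivity factors differ by $\Delta K$ then resolve a fractional change of a constant of
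\begin{equation}
\delta\epsilon=\frac{2}{\Omega\,|\Delta K|\,T},\qquad \Omega=\min(\omega_1,\omega_2),
\label{eq:headline}
\end{equation}
as long as decoherence of the ions is negligible, however far $T$ exceeds the laser coherence time. To our knowledge, this scaling under white frequency noise previously required either matched clock frequencies or repeated quantum operations acting jointly on the clocks. The results are analytical and concern statistical uncertainty. They assume ideal memories and fast gates, and we estimate the cost of imperfect gates in Sec.~\ref{sec:cost}.

\section{Theoretical background}
\label{sec:theory}

Laser noise was first rejected in comparisons of identical atoms. In correlation spectroscopy, the product of two Ramsey outcomes shows a fringe of contrast $1/2$ even when each outcome is random \cite{Chwalla}. This has allowed lifetime-limited comparison of two Al$^+$ clocks \cite{Clements}. Madge, Perez and Meir \cite{Madge} proposed to use the method for $\mu$ by finding a transition of I$_2^+$ that is accidentally degenerate with the Ca$^+$ clock. For general frequencies, the leading method is differential spectroscopy \cite{Hume,Kim,Zaheer}, in which a lattice clock measures the laser phase on behalf of the ion. The projection noise of the lattice clock accumulates from cycle to cycle, so the probe time grows only by a factor that depends on the atom number. The same holds for cascaded ensembles \cite{Rosenband,Borregaard}. Related work on individual clocks includes phase locking to an ensemble \cite{Kohlhaas} and a recent preprint on a clock without white frequency noise \cite{NoWhite}.

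Echo pulses can rescale the response of a clock to slow noise \cite{Dorscher,Sekatski}, but they fail for white noise. Let the timing error of the laser have variance $St$ after a time $t$, and let two clocks with $\omega_1>\omega_2$ have sensitivity functions $g_j(t)\in\{0,\pm1\}$. Their relative phase has variance $S\int(\omega_1g_1-\omega_2g_2)^2dt$. While either clock is active, the mutual coherence thus decays at a rate of at least
\begin{equation}
\Lambda_{\rm echo}=\tfrac12 S\,[\min(\omega_2,\ \omega_1-\omega_2)]^2,
\label{eq:echo}
\end{equation}
whatever the number of pulses.

The closest earlier work comes from quantum error correction. Layden and Cappellaro \cite{Layden18} showed that correlated dephasing can be corrected without removing the signal. Layden, Zhou, Cappellaro and Jiang \cite{Layden19} found optimal codes that weight each qubit by tilting it out of the equatorial plane, and related codes appear in Refs.~\citenum{Layden20} and \citenum{ZhouJiang}. We borrow this tilt. The codes for correlated noise need no ancilla, but they entangle the sensors and use a rapidly repeated joint recovery, which a classical fibre link cannot provide. Accumulating short time intervals coherently in a memory is the idea of the quantum stopwatch \cite{Stopwatch}. What we add is a recovery that is local to each node and preserves its correlation with the laser.

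We consider $M$ two-level clocks with angular frequencies $\omega_j[1+s_j(t)]$, where
\begin{equation}
s_j(t)=K_{\alpha,j}\frac{\delta\alpha(t)}{\alpha}+K_{\mu,j}\frac{\delta\mu(t)}{\mu}
\end{equation}
is bounded. The probe lasers are derived from one oscillator through combs and stabilized fibres, so laser $j$ has phase $\omega_j[t+x(t)]$ with a common timing error $x(t)$. We split $[0,T]$ into $n$ windows $I_k$ of length $\tau=T/n$ and write $\xi_k$ for the increment of $x$ over $I_k$. In the frame of its laser, clock $j$ then rotates by $e^{-i\varphi_{jk}Z/2}$ with
\begin{equation}
\varphi_{jk}=\omega_j\Big(\int_{I_k}s_j\,dt-\xi_k\Big).
\end{equation}
Here $X,Y,Z$ are the Pauli operators. The excited state decays at a rate $\Gamma_j$ and the optical coherence at a rate $\lambda_j\ge\Gamma_j/2$, with equality if there is no other decoherence. Omitting indices, the evolution $\mathcal E$ over one window acts on the observable $Y$ as
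\begin{equation}
\mathcal E^\dagger(Y)=\eta\,(Y\cos\varphi+X\sin\varphi),\qquad \eta=e^{-\lambda\tau}.
\label{eq:channel}
\end{equation}
Writing $\mathbb E$ for the average over laser noise, we assume only that
\begin{equation}
\mathbb E\sum_{k=1}^n|\xi_k|^3\longrightarrow0\qquad(n\to\infty).
\label{eq:noise}
\end{equation}
This holds whenever $\mathbb E|\xi_k|^3=O(\tau^{3/2})$. It covers white frequency noise of any strength, flicker and random-walk frequency noise with a low-frequency cutoff, deterministic drifts, and sums of these. The noise need not be Gaussian or stationary. Unfiltered white phase noise is excluded.

Two known bounds serve as benchmarks. Suppose that one constant has the fractional variation $\epsilon f(t)$, where $f$ is known, continuous, and changes sign finitely often. Call its sensitivity factors $K_j$ and those of the other constant $K'_j$. We denote by $\delta\epsilon$ the standard deviation, at zero variation, of a locally unbiased estimator. The estimator must not respond at first order to a change of the laser frequency, or of the other constant, with the same waveform. The combinations of clocks with this property have weights in
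\begin{equation}
\mathcal W=\Big\{w:\ \sum_jw_j=0,\quad \sum_jw_jK'_j=0,\quad \sum_jw_jK_j=1\Big\},
\end{equation}
which we take to be nonempty. The middle condition is dropped if only one constant may vary, as we assume for two clocks. Every protocol, including adaptive ones with entanglement and ideal ancillas, obeys $\delta\epsilon\ge\max(\delta_H,\delta_\Gamma)$, where
\begin{equation}
\delta_H=\frac1{\|f\|_1}\min_{w\in\mathcal W}\max_j\frac{|w_j|}{\omega_j},
\qquad
\delta_\Gamma^2=\frac1{4\|f\|_2^2}\min_{w\in\mathcal W}\sum_j\frac{w_j^2\Gamma_j}{\omega_j^2},
\label{eq:bounds}
\end{equation}
with $\|f\|_1=\int_0^T|f|\,dt$ and $\|f\|_2^2=\int_0^Tf^2dt$.

To obtain these forms, reveal the random part of $x(t)$ to the experimenter, which can only help. Let the unknown parameters vary together so that clock $j$ has fractional detuning $\epsilon q_jf(t)$, where $q_j=K_j-c_0-c_1K'_j$ with arbitrary $c_0$ and $c_1$. Then $\delta\epsilon^2\ge1/F$, and the quantum Fisher information $F$ satisfies
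\begin{equation}
F\le\Big(\|f\|_1\sum_j\omega_j|q_j|\Big)^2,\qquad
F\le4\|f\|_2^2\sum_j\frac{\omega_j^2q_j^2}{\Gamma_j}.
\label{eq:fisher}
\end{equation}
The first inequality is the bound of $\sqrt F$ by the time integral of the spectral width of $\partial_\epsilon H$ \cite{Boixo,Pang}. The second follows from the channel bound \cite{DD,Zhou18,Previdi}: if the Kraus operators $E_i$ of each time step satisfy $\sum_i(\partial_\epsilon E_i)^\dagger E_i=0$, then $F\le4\sum_{\rm steps}\|\sum_i(\partial_\epsilon E_i)^\dagger\partial_\epsilon E_i\|$. With $H=\epsilon f\sum_j\omega_jq_j|e\rangle\langle e|_j$, we meet this condition to order $dt$ by giving the jump operator $\sqrt{\Gamma_jdt}\,|g\rangle\langle e|_j$ the phase $\epsilon f\omega_jq_j/\Gamma_j$. The norm for one step is then $f^2dt\sum_j\omega_j^2q_j^2/\Gamma_j$. Finally, any norm and its dual satisfy $\min_{c_0,c_1}\|q\|=1/\min_{w\in\mathcal W}\|w\|_*$, which turns Eq.~\eqref{eq:fisher} into Eq.~\eqref{eq:bounds}. This duality was used for sensor networks in Refs.~\citenum{Layden19} and \citenum{Qian}.

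\section{The network with local memories}
\label{sec:network}

\subsection{The cycle at one node}

Each node holds its clock ion and a memory with an observable $\hat\theta$. In every window the node performs four steps.
\begin{itemize}
\item It resets the clock ion to $|+\rangle$, the $+1$ eigenstate of $X$.
\item It applies $V=e^{i\hat\theta Y/2}$, which tilts the Bloch vector of the ion out of the equator by the angle $\hat\theta$.
\item It lets the ion evolve freely for the time $\tau$.
\item It applies $V^\dagger$.
\end{itemize}
The gates are defined in the frame of the noisy laser, so no better phase reference is needed. Gates and resets are taken to be instantaneous, and the memory to be free of noise.

A cycle conserves $\hat\theta$ and multiplies the element $\rho(\theta,\theta')$ of the memory state by a factor $A$, with $|A|\le1$. Tracing out the ion gives
\[
A=\langle+|V_{\theta'}^\dagger\,\mathcal E^\dagger\big(V_{\theta'}V_\theta^\dagger\big)\,V_\theta|+\rangle,
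\qquad V_\theta=e^{i\theta Y/2}.
\]
Put $\chi=(\theta-\theta')/2$ and $\vartheta=(\theta+\theta')/2$. Then $V_{\theta'}V_\theta^\dagger=\cos\chi-iY\sin\chi$. The matrix element $\langle+|V_{\theta'}^\dagger OV_\theta|+\rangle$ equals $\cos\chi$, $i\sin\chi$ and $\cos\vartheta$ for $O=1$, $Y$ and $X$, respectively. With Eq.~\eqref{eq:channel} we find exactly
\begin{equation}
A=1-\sin^2\!\chi\,(1-\eta\cos\varphi)-i\eta\sin\chi\,\cos\vartheta\,\sin\varphi .
\label{eq:master}
\end{equation}

\subsection{A qubit memory divides the clock frequency}

Let the memory be a qubit, with $\hat\theta=\pm\arcsin r$ in its states $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$, and $|r|\le1$. We call this arrangement a divider. Its coherence $\rho_{\uparrow\downarrow}$ has $\vartheta=0$, so each cycle multiplies it by
\begin{equation}
A_r(\varphi)=\eta\,a_r(\varphi)+(1-\eta)(1-r^2),\qquad
a_r(\varphi)=1-r^2(1-\cos\varphi)-ir\sin\varphi .
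\label{eq:ar}
\end{equation}
The function $a_r$ is also the amplification factor of the Lax--Wendroff difference scheme \cite{LW}. It agrees with $e^{-ir\varphi}$ through second order in $\varphi$. This is the order that matters, since for white noise $\sum_k\varphi_k^2$ stays finite as the windows shrink.

To follow a waveform, all nodes agree on a function $g(t)=\pm1$ with finitely many switches. In window $k$ they use $g_kr$ in place of $r$, where $g_k$ is the value of $g$ at the start of the window. The total factor is $D=\prod_kA_{g_kr}(\varphi_k)$.

\medskip\noindent\textbf{Result 1.} \emph{For every sequence of phases $\varphi_k$,}
\begin{equation}
\Big|D-e^{-r^2\lambda T}e^{-ir\sum_kg_k\varphi_k}\Big|
\le|r|(1-r^2)\sum_k\Big(\frac{|\varphi_k|^3}{6}+\lambda\tau|\varphi_k|\Big)+\frac{\lambda^2T\tau}{8}.
\label{eq:path}
\end{equation}
\emph{Under Eq.~\eqref{eq:noise}, the mean of the right-hand side vanishes as $n\to\infty$. The memory then behaves as a clock of frequency $r\omega$ and decoherence rate $r^2\lambda$, driven by the same signal and the same laser noise as the ion.}

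\medskip\noindent\emph{Proof.} Differentiating $e^{ir\varphi}a_r(\varphi)$ and using $a_r(0)=1$ gives
\begin{equation}
e^{ir\varphi}a_r(\varphi)=1+ir(1-r^2)\int_0^\varphi(1-\cos u)\,e^{iru}\,du .
\label{eq:identity}
\end{equation}
Since $1-\cos u\le u^2/2$, it follows that $|a_r-e^{-ir\varphi}|\le|r|(1-r^2)|\varphi|^3/6$. With $b=1-r^2(1-\eta)$, Eq.~\eqref{eq:ar} reads
\[
A_r-b\,e^{-ir\varphi}=\eta\,(a_r-e^{-ir\varphi})+(1-\eta)(1-r^2)(1-e^{-ir\varphi}).
\]
The last term has modulus at most $\lambda\tau(1-r^2)|r\varphi|$. The number $b$ is the linear interpolant of $z\mapsto e^{-\lambda\tau z}$ on $[0,1]$, evaluated at $z=r^2$, so $|b-e^{-r^2\lambda\tau}|\le(\lambda\tau)^2/8$. Two products of numbers in the unit disc differ by at most the sum of the differences of their factors, which proves Eq.~\eqref{eq:path}. The limit follows from
\[
\sum_k|\varphi_k|^3\le4\omega^3\Big(\sum_k|\xi_k|^3+T\tau^2\sup|s|^3\Big),\qquad
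\sum_k\tau|\varphi_k|\le T\Big(\frac1n\sum_k|\varphi_k|^3\Big)^{1/3}.\qquad\square
\]

\subsection{Correlating the nodes}

We now run a divider at every node and take $n\to\infty$.

\medskip\noindent\textbf{Result 2.} \emph{For arbitrary clock frequencies and any laser noise obeying Eq.~\eqref{eq:noise}, the following hold.}

\emph{(a) Let $\Omega=\min_j\omega_j$ and $r_j=\Omega/\omega_j$. Without entanglement between the nodes, local measurements give outcomes $m_j=\pm1$ such that, for all $j\ne1$ at once,}
\begin{equation}
\langle m_1m_j\rangle=\frac12\,e^{-(r_1^2\lambda_1+r_j^2\lambda_j)T}
\sin\Big[\Omega\int_0^Tg\,(s_1-s_j)\,dt\Big].
\label{eq:corr}
\end{equation}
\emph{For two clocks, with $\Delta K=K_1-K_2$ and $\Lambda=\sum_jr_j^2\lambda_j$, this yields}
\begin{equation}
\delta\epsilon=\frac{2e^{\Lambda T}}{\Omega\,|\Delta K|\,\|f\|_1}=2e^{\Lambda T}\delta_H .
\label{eq:pair}
\end{equation}

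\emph{(b) If the memories start in the state $(|{\uparrow\cdots\uparrow}\rangle+|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$, then for any number of clocks a suitable choice of the $r_j$ gives $\delta\epsilon=e^{\Lambda T}\delta_H$. All operations after the preparation are local.}

\medskip\noindent\emph{Proof.} (a) Start each memory in $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$. For a given $x(t)$, the nodes remain in a product state. At time $T$, node $j$ measures its memory along the equatorial direction of azimuth $\beta+\beta_j$. Here $\beta$ is a shared, uniformly random angle, $\beta_1=\pi/2$, and the other $\beta_j$ vanish. The conditional mean of $m_j$ is ${\rm Re}[e^{i(\beta+\beta_j)}D_j]$, and averaging over $\beta$ gives
\[
\langle m_1m_j\rangle=\tfrac12\,{\rm Re}\big[i\,\mathbb E(D_1D_j^*)\big].
\]
By Result 1 and $|D_j|\le1$, we may replace each $D_j$ by the exponential in Eq.~\eqref{eq:path}. The laser contributes the factor $\exp(i\Omega\sum_kg_k\xi_k)$ at every node. It cancels in $D_1D_j^*$, leaving Eq.~\eqref{eq:corr}.

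The slope of the fringe converges as well. Indeed, $A_r$ and its first two derivatives have modulus at most one, so the second derivative of the correlator with respect to $\epsilon$ is at most $(\|f\|_1\sum_j\omega_j|K_j|)^2$ for every $n$. The same argument applies to the nuisance parameters. For $g={\rm sign}f$, the slope at $\epsilon=0$ is $\frac12e^{-\Lambda T}\Omega\,\Delta K\|f\|_1$, and $m_1m_2$ has unit variance. This gives Eq.~\eqref{eq:pair}, because $\mathcal W$ contains only $w=(1,-1)/\Delta K$.

(b) Take the $w$ that attains $\delta_H$, put $h=\max_j|w_j|/\omega_j$, and choose $r_j=w_j/(h\omega_j)\in[-1,1]$ and $g={\rm sign}f$. The cycles multiply the coherence of the shared state by $\prod_jD_j$. In the limit its phase is $-h^{-1}\sum_jw_j\sum_kg_k(\int_{I_k}s_jdt-\xi_k)$. The conditions defining $\mathcal W$ remove the laser and the other constant, leaving $-\epsilon\|f\|_1/h=-\epsilon/\delta_H$. Measure the memories along azimuths that add up to $\pi/2$. The product of the outcomes has mean $e^{-\Lambda T}\sin(\epsilon/\delta_H)$, and the claim follows as in (a). \hfill$\square$

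\medskip
Equation~\eqref{eq:headline} is the case $f=1$, $\Lambda T\ll1$. With three clocks whose points $(K_\alpha,K_\mu)$ are not collinear, Eq.~\eqref{eq:corr} determines both constants in the same run with $T^{-1}$ scaling. When $\Lambda=0$, part (b) reaches the optimum of Ref.~\citenum{Layden19}, with the joint recoveries replaced by local memories and one initial entangled state.

The unentangled pair stays close to optimal at all times. Take $f=1$ and $\lambda_j=\Gamma_j/2$, and put $z=2\Lambda T$, so that $\delta_\Gamma^2=z\delta_H^2/4$. Splitting $T$ into $\ell=\max(1,\lceil z\rceil)$ equal runs, each with a fresh $\beta$, gives $\delta\epsilon^2=4\ell e^{z/\ell}\delta_H^2$. For $z\le4$ this is at most $16e\,\delta_H^2$. For $z>4$ we have $1\le\ell/z\le5/4$, so it is at most $20e^{4/5}\delta_\Gamma^2$. Both coefficients are below 49, and therefore
\begin{equation}
\delta\epsilon<7\max(\delta_H,\delta_\Gamma)
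\label{eq:seven}
\end{equation}
for all frequencies, lifetimes and measurement times.

\subsection{An oscillator memory counts the phase}

For times much longer than the lifetimes, a larger memory reduces the factor in Eq.~\eqref{eq:seven} to two. Let $\hat\theta$ be an oscillator coordinate with momentum $P$, $[\hat\theta,P]=i$. Prepare it in a centred, real Gaussian wave function with $\langle\hat\theta^2\rangle=v$. After the $n$ cycles, measure $\hat\Phi=-2e^{v/2}P$. We take $f=1$ and Gaussian white frequency noise, so that the $\xi_k$ are independent with variance $S\tau$, and we write $\gamma_j=\omega_j^2S$.

\medskip\noindent\textbf{Result 3.} \emph{As $n\to\infty$, $\hat\Phi$ estimates the total phase $\Phi=\sum_k\varphi_k$ without bias and without any ambiguity of $2\pi$. Its mean square error is}
\begin{equation}
R=e^v\Big(\frac1v+2\lambda T\Big)+(e^v-1)\gamma T+(\cosh v-1)(\omega sT)^2 ,
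\label{eq:R}
\end{equation}
\emph{and the errors of different nodes are uncorrelated. If $\lambda_j=\Gamma_j/2>0$ and $v_j=(\gamma_jT)^{-1/2}$, an unentangled network attains $\delta\epsilon/\delta_\Gamma\to2$ as $T\to\infty$. It does so for $\alpha$ and $\mu$ from the same data, for every $S>0$.}

\medskip\noindent\emph{Proof.} Initially, $\rho(\vartheta+\chi,\vartheta-\chi)$ is $e^{-\chi^2/2v}$ times a normal density in $\vartheta$ of variance $v$. For given phases $\varphi_k$, the final state therefore has
\[
\langle e^{2i\chi P}\rangle=\int\rho(\vartheta+\chi,\vartheta-\chi)\,d\vartheta
=e^{-\chi^2/2v}\Big\langle\prod_kA(\chi,\vartheta,\varphi_k)\Big\rangle_\vartheta ,
\]
with $A$ from Eq.~\eqref{eq:master}. Define
\[
\Psi=\eta\sum_k\sin\varphi_k,\qquad U=2\sum_k(1-\eta\cos\varphi_k),\qquad U'=\eta^2\sum_k\sin^2\varphi_k .
\]
We expand to second order in $\chi$ and use $\langle\cos\vartheta\rangle_\vartheta=e^{-v/2}$ and $\langle\cos^2\vartheta\rangle_\vartheta=e^{-v}\cosh v$. The conditional mean and variance are exactly
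\begin{equation}
\langle\hat\Phi\rangle=\Psi,\qquad
{\rm Var}\,\hat\Phi=e^v\Big(\frac1v+U\Big)-U'\cosh v+(\cosh v-1)\Psi^2 .
\label{eq:moments}
\end{equation}
The $\varphi_k$ are independent normal variables with mean $\omega s\tau$ and variance $\gamma\tau$. Hence $\mathbb EU\to(2\lambda+\gamma)T$ and $\mathbb EU'\to\gamma T$. Each $\eta\sin\varphi_k-\varphi_k$ has mean $O(\tau^2)$ and variance $O(\tau^3)$, so $\mathbb E(\Psi-\Phi)^2\to0$ and $\mathbb E\Psi^2\to\gamma T+(\omega sT)^2$. Averaging Eq.~\eqref{eq:moments} gives Eq.~\eqref{eq:R}. For a given $x(t)$ the nodes are independent, and their biases $\Psi_j-\Phi_j$ vanish in mean square, so their errors are uncorrelated.

For $w\in\mathcal W$, the laser cancels in $\hat\epsilon=\sum_jw_j\hat\Phi_j/(\omega_jT)$. This estimator is unbiased and has variance $\sum_jw_j^2R_j/(\omega_jT)^2$. At zero variation, the stated choice of $v_j$ gives
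\[
R_j=\big(\Gamma_jT+2\sqrt{\gamma_jT}\big)\,[1+O(v_j)].
\]
The first term dominates for $T\gg\gamma_j/\Gamma_j^2$. With the weights that attain $\delta_\Gamma$, the variance is then asymptotic to $4\delta_\Gamma^2$. The weights enter only in the data analysis, so one record serves both constants. \hfill$\square$

\medskip
For comparison, Ramsey spectroscopy with a perfect laser and probe time $T_p$ has fractional variance $e^{\Gamma T_p}/(\omega^2T_pT)\ge e\Gamma/(\omega^2T)$ per ion. The oscillator memory gives $\Gamma/(\omega^2T)$ with a noisy laser. It also needs $4e\simeq11$ times less averaging time than lifetime-limited correlation spectroscopy, whose variance for two identical ions is $8e\Gamma/(\omega^2T)$ \cite{Clements}. Other constant-factor gains are available from multilevel atoms \cite{Shaniv}, and unrestricted error correction can saturate the single-parameter channel bound \cite{ZhouJiang}. We do not claim that the factors of two in Results 2 and 3 are the smallest possible without entanglement.

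\subsection{Finite cycle rate and imperfect gates}
\label{sec:cost}

Consider two dividers with $r_1=r=\omega_2/\omega_1$ and $r_2=1$, no signal, $\lambda_j=0$, and white noise with $\gamma=\omega_1^2S$. Each cycle multiplies the contrast by $\mathbb E[e^{ir\varphi}a_r(\varphi)]$, where $\varphi$ is normal with variance $\gamma\tau$. The imaginary part of Eq.~\eqref{eq:identity} is odd in $\varphi$ and averages to zero. Its real part is at least $1-r^2(1-r^2)\varphi^4/8$, and $\mathbb E\varphi^4=3(\gamma\tau)^2$. We model gate errors as a further factor $1-p$ per cycle for the pair. The contrast relative to its ideal value then obeys
\begin{equation}
C\ge1-np-\frac{3r^2(1-r^2)(\gamma T)^2}{8n}.
\label{eq:contrast}
\end{equation}
With perfect gates, a number of cycles of order $(\gamma T)^2$ is therefore enough. At finite $n$, Eq.~\eqref{eq:identity} also shows that the response of clock 1 to a static detuning is reduced by the fraction $(1-r^2)\gamma\tau/2$ at leading order. This must be absorbed into the choice of $r$.

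For $p>0$, optimizing $n$ in Eq.~\eqref{eq:contrast} gives, up to rounding, $C\ge1-\Lambda_pT$ with
\begin{equation}
\Lambda_p=\gamma r\sqrt{3p(1-r^2)/2}.
\label{eq:gate}
\end{equation}
The $T^{-1}$ scaling thus persists up to times of order $1/\Lambda_p$. This rate vanishes as the gates improve, whereas the echo limit of Eq.~\eqref{eq:echo} remains even with perfect pulses. Dead time common to all nodes adds no laser noise, because the memories are then decoupled from the ions. Noise that differs between the nodes, such as residual link noise, is not removed.

\subsection{The clocks}

We evaluate Eq.~\eqref{eq:pair} for two QSNET pairs, with ideal operations and one constant varying at a time. As a reference we use projection-noise-limited Ramsey spectroscopy with an illustrative probe time $T_p=1$~s, for which $\delta\epsilon=(\omega_1^{-2}+\omega_2^{-2})^{1/2}/(|\Delta K|\sqrt{T_pT})$. We take $T=10^3$~s, which is below the coherence time estimated for a trapped-ion memory \cite{Wang}. Decay of Yb$^+$ and N$_2^+$ is negligible on this scale.

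\begin{itemize}
\item Cf$^{15+}$ and Yb$^+$, for $\alpha$. The Cf$^{15+}$ transition is predicted at 618~nm with a lifetime of 1322~s \cite{Porsev}, and the Yb$^+$ octupole transition lies at 467~nm. Hence $r\simeq0.76$, and $|\Delta K_\alpha|\simeq51$ \cite{QSNET,QSNETlong}. The dividers give $\delta\alpha/\alpha\simeq1.3\times10^{-17}e^{\Lambda T}/(T/{\rm s})$. At $10^3$~s this is $1.9\times10^{-20}$, against $2.6\times10^{-19}$ for the reference.

\item N$_2^+$ and Yb$^+$, for $\mu$. The vibrational transition lies near 65~THz \cite{Kajita}, so $r\simeq0.10$, and $|\Delta K_\mu|=0.5$. The dividers give $\delta\mu/\mu\simeq9.8\times10^{-15}/(T/{\rm s})$. At $10^3$~s this is $9.8\times10^{-18}$, against $1.6\times10^{-16}$ for the reference.
\end{itemize}

One Bell pair per run halves both uncertainties. These figures are ideal limits and omit systematic shifts and technical dephasing. With a cycle error $p=10^{-4}$, the guaranteed gain is more modest: $\Lambda_{\rm echo}/\Lambda_p$ is about 5 for the first pair and 4 for the second, and it grows as $p^{-1/2}$.

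\section{Summary}
\label{sec:conc}

A memory qubit at each node extends correlation spectroscopy to clocks of arbitrary frequency, even under white laser frequency noise. The clocks of a network can then be selected for their sensitivities to $\alpha$ and $\mu$, with no need for matched frequencies, a reference ensemble or a quantum link. Within the coherence time of the ions and memories, the uncertainty on an oscillation of known frequency and phase falls as $T^{-1}$ in place of $T^{-1/2}$. For a slow drift, $f=t-T/2$ gives an uncertainty $8/(\Omega|\Delta K|T^2)$ on the rate, in place of the usual $T^{-3/2}$ law. With $g=1$, a transient enters Eq.~\eqref{eq:corr} through its time integral, wherever it falls in the run. With ideal operations and radiative decay, a frequency comparison of two unentangled clocks is within a factor of seven of the best quantum protocol at all times, and within a factor of two in the short- and long-time limits.

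\end{document}
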